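\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}{\;|\;}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\leaf}{\mathcal O}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\KK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
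\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{On the rigidity of higher Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the higher Dirac structures that have, as Poisson structures do, observables of arbitrarily small support. Near each point of a dense open set, an involutive isotropic subbundle of $TM+\wedge^kT^*M$ either has no compactly supported observables other than Casimirs, or is given by one of two explicit models built from an ordinary Poisson bivector. The only multisymplectic models are the forms $\pm\sigma^j\wedge dz_1\wedge\dots\wedge dz_m$, with $\sigma$ symplectic. Without isotropy, the local dynamics is still that of a Poisson or a Nambu tensor. We also classify the differential forms with a $2$-transitive automorphism group, which gives a converse to a theorem of Boothby and an exceptional quaternionic family. Finally, we show that at a fixed point with semisimple isotropy, the linear part of a higher Dirac structure is of the Lie--Poisson type found in field theory.
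\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of Poisson geometry rests on the fact that every function is a Hamiltonian. Hamiltonians can therefore be cut off, and used to perturb a system in a small region or to move finitely many points of a leaf independently.

Several higher-order versions of Poisson geometry have been proposed, mostly with field theory in view. They include multisymplectic forms \cite{Ki,CID}, Nambu structures \cite{Ta,Hag}, the higher Poisson structures obtained in \cite{BCI} by differentiating multisymplectic groupoids, and the higher Dirac structures of Zambon \cite{Za} and of Bursztyn, Martinez Alba and Rubio \cite{BMR}; see also \cite{LI}. In these theories functions are replaced by \emph{observables}, which are differential forms subject, in general, to a system of differential equations. Observables have a rich algebraic structure \cite{Ro,Za}, but it is known from examples that they may be scarce \cite{Ki,FPR} and that symmetry groups tend to be small \cite{RW}. General statements are hard to come by, because exterior forms of higher degree cannot be classified, and normal forms have been obtained for one linear type at a time \cite{Ry,LIL}. In this paper we determine, with no assumption on the linear type, which higher structures are as flexible as Poisson structures.

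\smallskip

\paragraph{\bf Description of the paper}
Fix a manifold $M$ and an integer $k\geq 1$. We work in $TM+\wedge^kT^*M$ with the pairing $\langle X+\alpha,Y+\beta\rangle=i_X\beta+i_Y\alpha$ and the bracket
\begin{equation}\label{eq:bracket}
\Cour{X+\alpha,Y+\beta}=[X,Y]+\Lie_X\beta-i_Yd\alpha .
\end{equation}
All the versions of higher Dirac structure in \cite{Za,BMR} are involutive isotropic subbundles $L$, and so are the graphs of closed $(k+1)$-forms and of higher Poisson structures. An {\bf observable} of $L$ is a $(k-1)$-form $H$ such that $X+dH\in\Gamma(L)$ for some vector field $X$. It is a {\bf Casimir} if one can take $X=0$. We say that $L$ has {\bf local observables} if every nonempty open set contains the compact support of an observable that is not a Casimir.

There are two ways to produce such structures. Take coordinates $(q,p,z)$ on $\RR^{2\ell}\times\RR^m$, put $\sigma=\sum dq_i\wedge dp_i$, and let $D$ be the distribution tangent to the first factor. The first model is
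\[
L=\{X+i_X\sigma\wedge\eta+\beta\st X\in D,\ \beta\in A\},
\]
where $\eta$ is a nowhere vanishing form in the variables $z$, and $A$ is a bundle of $k$-forms in these variables containing $d\eta$ and all $dz_i\wedge\eta$. The second is the graph of
\begin{equation}\label{eq:model}
\omega=\pm\,\sigma^j\wedge dz_1\wedge\dots\wedge dz_m
\end{equation}
over an involutive distribution containing $D$.

Our main result (Theorem~\ref{thm:main}) is that there is nothing else. For \emph{every} involutive isotropic subbundle, each point of a dense open set has a neighbourhood in which either all compactly supported observables are Casimirs, or $L$ is one of the two models. In particular, a multisymplectic form has local observables if and only if it can be written as \eqref{eq:model} near the points of a dense open set. For $k=1$ the theorem reduces to the Darboux theorem at the regular points of a Poisson manifold. For $k>1$ it says that a local bracket of observables always comes from a Poisson bivector. If isotropy is dropped, so that all Nambu structures are allowed, the local Hamiltonian vector fields are still exactly those of a Poisson or a Nambu tensor (Theorem~\ref{thm:dynamics}).

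We prove two further rigidity theorems. Boothby \cite{Bo} showed that the automorphisms of a symplectic or volume form act transitively on $s$-tuples of distinct points, for every $s$. Ryvkin and Wurzbacher \cite{RW} took up the question of which multisymplectic forms have $s$-transitive automorphism groups, and settled it in a number of examples. Theorem~\ref{thm:two} lists all differential forms, closed or not, that can have a $2$-transitive automorphism group. They are the real and complex volume forms, the polynomials in a real or complex symplectic form, and one family of forms on $\HH^\ell$. On a compact manifold only real volume forms and, locally, powers of real symplectic forms occur.

The last theorem concerns singular points, whose model in Poisson geometry is the dual of a Lie algebra. One might expect higher Poisson structures on other representations, such as $\wedge^k\fg^*$. Theorem~\ref{thm:isotropy} shows that, at a fixed point with semisimple isotropy algebra, the tangent space is a sum of coadjoint and trivial representations, and that the trivial summand plays the role that spacetime has in the covariant Lie--Poisson bracket of \cite{CM}.

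Section~\ref{sec:obs} introduces observables and the models, and Section~\ref{sec:linear} contains the linear algebra. The main theorem is proved in Section~\ref{sec:normal}. We show there that Hamiltonian vector fields of small support define a foliation, that they act primitively on a dense set of leaves, and that their dependence on the transverse variables is unconstrained. Symmetry groups are treated in Section~\ref{sec:two} and singular points in Section~\ref{sec:fixed}.

\smallskip

\paragraph{\bf Remark}
The closest precedents for the main theorem are Kirillov's description of local Lie brackets on line bundles \cite{Kir} and the decomposability of Nambu tensors \cite{Ga,AG}. In both, every section of a given vector bundle is assumed to be a Hamiltonian. Sévennec \cite{Se} characterized symplectic forms among $2$-forms, outside dimension six, by a different homogeneity condition, and the use of invariant foliations to obstruct $2$-transitivity can be found in \cite{RW}. We rely on two classification theorems, due to Cartan and to Tits, which are stated below as Theorems~\ref{thm:cartan} and~\ref{thm:tits}. For the formal theory of intransitive Lie algebras with primitive transitive part, which is close in spirit to Proposition~\ref{prop:small} but is not used here, see \cite{Mo}.

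\tableofcontents

\paragraph{\bf Notation and conventions}
Manifolds are smooth, Hausdorff and second countable. As in \cite{BMR}, the two projections of $TM+\wedge^kT^*M$ are $\pr_1$ and $\pr_2$, and we attach to $L$ the families of subspaces
\[
E=\pr_1(L),\qquad A_L=L\cap\wedge^kT^*M .
\]
For a set $A$ of exterior forms, $A^\circ$ is the space of vectors $X$ with $i_X\alpha=0$ for all $\alpha\in A$. If $L$ is isotropic, then $E\subseteq A_L^\circ$. For a regular involutive distribution $D$, we write $d_D$ for the differential along its leaves.

\section{Observables}\label{sec:obs}

A subbundle $L\subset TM+\wedge^kT^*M$ is \emph{involutive} if $\Gamma(L)$ is closed under \eqref{eq:bracket}. In the terminology of \cite{BMR}, an involutive isotropic subbundle is a \emph{higher Dirac structure} if $L\cap TM=\pr_2(L)^\circ$, and a \emph{higher Poisson structure} if both sides vanish. A vector field $Y$ is a \emph{symmetry} of $L$ if $\Lie_Y\Gamma(L)\subseteq\Gamma(L)$ or, equivalently, if its local flow preserves $L$.

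\begin{definition}\label{def:obs}
Let $L$ be an involutive subbundle. A form $H\in\Omega^{k-1}(M)$ is an {\em observable}, with {\em Hamiltonian vector field} $X$, if $X+dH\in\Gamma(L)$. It is a {\em Casimir} if $dH\in\Gamma(L)$. We say that $L$ has {\em local observables} if, for every nonempty open set $U$, some observable with compact support in $U$ is not a Casimir.
\end{definition}

A compactly supported observable of $L|_U$ extends by zero to an observable of $L$, as one sees by multiplying $X+dH$ by a cut-off function. When $L\cap TM=\{0\}$, the vector field $X$ is determined by $H$, is supported in the support of $H$, and vanishes exactly when $H$ is a Casimir.

\begin{lemma}\label{lem:basic}
Let $L$ be an involutive subbundle.
\begin{itemize}
\item[(a)] Hamiltonian vector fields are symmetries of $L$.
\item[(b)] If $H$ is an observable with Hamiltonian vector field $X$, and $Y$ is a symmetry, then $\Lie_YH$ is an observable with Hamiltonian vector field $[Y,X]$.
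\item[(c)] If $L$ is isotropic and has local observables, then $L\cap TM=\{0\}$ on a dense open set.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\Cour{X+dH,\cdot}=\Lie_X$, and (b) by applying $\Lie_Y$ to $X+dH$. For (c), the rank of $L\cap TM$ is locally constant on a dense open set. If it is positive somewhere on this set, there is a coordinate cube $U$ on which $Y=\partial/\partial x_1$ is a section of $L$. For an observable $H$, isotropy gives $i_YdH=0$ on $U$, hence $\Lie_YdH=0$. If $H$ has compact support in $U$, then $dH=0$ and $H$ is a Casimir. This contradicts the hypothesis.
\end{proof}

We now describe the models. Let $N\subseteq\RR^{2\ell}$ and $Z\subseteq\RR^m$ be open, with $\ell\geq1$ and $m\geq0$. On $M=N\times Z$ we consider $\sigma=\sum_{i=1}^\ell dq_i\wedge dp_i$ and $D=TN$, and we identify forms on $Z$ with their pullbacks.

\begin{example}[Type I]\label{ex:I}
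Suppose that $k\leq m$. Let $\eta\in\Omega^{k-1}(Z)$ be nowhere zero, and let $A\subseteq\wedge^kT^*Z$ be a subbundle containing $d\eta$ and $T^*Z\wedge\eta$. Set
\[
L=\{X+i_X\sigma\wedge\eta+\beta\st X\in D,\ \beta\in A\}.
\]
This subbundle is isotropic, so its involutivity can be checked on generators. For constant vector fields $X,Y$ in $D$ we have
\begin{equation}\label{eq:deta}
\Cour{X+i_X\sigma\wedge\eta,\;Y+i_Y\sigma\wedge\eta}=\sigma(X,Y)\,d\eta ,
\end{equation}
and the brackets involving a section of $A$ over $Z$ vanish. Hence $L$ is involutive.
\end{example}

\begin{example}[Type II]\label{ex:II}
Suppose that $k+1=2j+m$, with $1\leq j\leq\ell$. Let $\omega$ be the form \eqref{eq:model}, and let $E$ be spanned by $D$ and $\partial/\partial z_1,\dots,\partial/\partial z_e$, where $0\leq e\leq m$. Since $\omega$ is closed and $E$ is involutive,
\[
L=\{X+i_X\omega\st X\in E\}
\]
is involutive and isotropic. In this case we put $\eta=\pm j\,\sigma^{j-1}\wedge dz_1\wedge\dots\wedge dz_m$. For $j=\ell=1$, the form $\omega$ is a volume form and $E$ is an arbitrary foliation of rank at least two.
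\end{example}

We will use the following observation twice. If $V$ is a vector space and $0\neq\zeta\in\wedge^aV^*$, with $a<\dim V$, then
\begin{equation}\label{eq:ann}
(V^*\wedge\zeta)^\circ=\{0\}.
\end{equation}
Indeed, $i_X(\xi\wedge\zeta)=0$ implies $\xi(X)\,\xi\wedge\zeta=0$. If this held for all $\xi$ and some $X\neq0$, then $V^*\wedge\zeta$ would vanish.

\begin{proposition}\label{prop:models}
The models of type I and II are higher Poisson structures with local observables. For $f\in C^\infty(M)$, the form $f\eta$ is an observable whose Hamiltonian vector field is the section $X_f$ of $D$ with $i_{X_f}\sigma=d_Df$. Moreover, $\Lie_{X_f}(g\eta)=X_f(g)\,\eta$.
\end{proposition}

\begin{proof}
In type I, the form $d(f\eta)-d_Df\wedge\eta$ is a section of $A$. In type II we have $d(f\eta)=d_Df\wedge\eta=i_{X_f}\omega$. In both cases $\Lie_{X_f}\eta=0$, because $X_f$ preserves the functions $z_i$ and $\Lie_{X_f}\sigma$ lies in the ideal generated by the $dz_i$. It is clear that $L\cap TM=\{0\}$. As $\pr_2(L)$ contains $T^*M\wedge\eta$, \eqref{eq:ann} gives $\pr_2(L)^\circ=\{0\}$.
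\end{proof}

\begin{example}\label{ex:singular}
Let $(P,\pi)$ be a Poisson manifold with $\pi\neq0$ on a dense set, and let $\eta$ be a volume form on $\RR^{k-1}$. The subbundle $\{\pi^\sharp(\xi)+\xi\wedge\eta\st\xi\in T^*P\}$ over $P\times\RR^{k-1}$ is a model near the regular points of $\pi$. So it is involutive, by continuity, and has local observables. Thus the singularities of Poisson geometry reappear for every $k$, and a normal form can only be expected on a dense open set.
\end{example}

\begin{example}\label{ex:field}
Consider the higher Poisson structure of a field theory over a spacetime of dimension $k\geq2$ \cite[Sec.~2]{BMR}. It has coordinates $(x_i,y_a,p_{ai})$ in which, with $\nu=dx_1\wedge\dots\wedge dx_k$ and $\nu_i=i_{\partial/\partial x_i}\nu$, the sections of $\pr_2(L)$ are
\[
\alpha=c\,\nu+\sum_{a,i}g_{ai}\,dy_a\wedge\nu_i+\sum_{a,i}u_a\,dp_{ai}\wedge\nu_i .
\]
Let $d_p$ be the differential in the momenta. If $d\alpha=0$, then $\sum_ad_pu_a\wedge dp_{ai}=0$ for every $i$, which forces $d_pu_a=0$. If $\alpha$ also has compact support, then $u=0$. The remaining equations give $d_pg=0$, so $g=0$, and then $c=0$. Hence there are no local observables, although $\pr_2(L)$ is spanned by exact forms.
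\end{example}

\section{Linear theory}\label{sec:linear}

\subsection{Invariant isotropic subspaces}\label{sec:inv}

Let $V=D+W$ be a direct sum of vector spaces, with $\dim D\geq2$ and $\dim W=m$. We regard forms on $D$ and on $W$ as forms on $V$. Let $\tau$ be a symplectic form or a volume form on $D$, and let $\fg_\tau$ be its stabilizer, $\mathfrak{sp}(D)$ or $\mathfrak{sl}(D)$, acting by zero on $W$. Consider the Lie algebra
\[
\fr_\tau=\{T\in\mathrm{Hom}(V,D)\st T|_D\in\fg_\tau\}=\fg_\tau+W^*\otimes D .
\]

The $\fg_\tau$-module $D$ is absolutely irreducible. The invariants in $\wedge^\bullet D^*$ are spanned by the powers of $\tau$, and the equivariant maps $D\to\wedge^\bullet D^*$ are spanned by the maps $X\mapsto i_X\tau^j$. For $\mathfrak{sl}(D)$ this holds because the exterior powers are irreducible, and for $\mathfrak{sp}(D)$ it follows from the Lefschetz decomposition. Below, $j$ runs over the positive integers with $\tau^j\neq0$.

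\begin{lemma}\label{lem:full}
Let $\fr\subseteq\fr_\tau$ be a subalgebra whose restriction to $D$ is all of $\fg_\tau$. If $\fr$ annihilates no nonzero vector of $V$, then $\fr=\fr_\tau$.
\end{lemma}

\begin{proof}
Let $\fn=\fr\cap(W^*\otimes D)$, so that $\fr/\fn=\fg_\tau$. For $T\in\fr$ and $S\in\fn$ we have $[T,S]=TS$. So $\fn$ is a $\fg_\tau$-submodule of $W^*\otimes D$, and therefore $\fn=C\otimes D$ for a subspace $C\subseteq W^*$. The subspace $C^\circ\supseteq D$ of $V$ is preserved by $\fr$ and annihilated by $\fn$, so it is a $\fg_\tau$-module. An invariant complement to $D$ in $C^\circ$ is annihilated by $\fr$, since $\fr V\subseteq D$. Hence $C^\circ=D$ and $C=W^*$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $L\subset V+\wedge^kV^*$ be an isotropic, $\fr_\tau$-invariant subspace with $L\cap V=\{0\}$ and $D\subseteq E$. Then
\[
\fg_\tau\cdot L=\{X+i_X\omega\st X\in D\},\qquad \omega=\tau^j\wedge\zeta,
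\]
for a unique $j$ and a unique nonzero $\zeta\in\wedge^\bullet W^*$. Moreover, one of the following holds:
\begin{itemize}
\item[(I)] $\deg\zeta<m$, $\deg\tau^j=2$, $E=D$, and $W^*\wedge\zeta\subseteq A_L\subseteq\wedge^kW^*$;
\item[(II)] $\deg\zeta=m$ and $L=\{X+i_X\omega\st X\in E\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By isotropy, $A_L\subseteq\wedge^kW^*$. The $\fg_\tau$-module $L$ has a filtration with successive quotients $A_L$, $D$ and $E/D$, of which the first and the last are trivial. By complete reducibility, $\fg_\tau\cdot L$ is the graph of an equivariant map $D\to\wedge^kV^*$. Such a map is $X\mapsto i_X\omega$ for a unique $(k+1)$-form
\[
\omega=\sum_i\tau^i\wedge\zeta_i,\qquad \zeta_i\in\wedge^\bullet W^*,
\]
and $\omega\neq0$ because $L\cap V=\{0\}$. Let $j$ be the largest index with $\zeta_j\neq0$, and put $\zeta=\zeta_j$. Acting on $X+i_X\omega$ with $\xi\otimes Y\in W^*\otimes D$, we find that
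\begin{equation}\label{eq:key}
\xi\wedge i_Yi_X\omega\in A_L\subseteq\wedge^kW^*\qquad\text{for all }X,Y\in D,\ \xi\in W^*.
\end{equation}

Suppose that $\deg\zeta<m$. Then $\xi\wedge i_Yi_X\tau^j\wedge\zeta\neq0$ for some $X,Y,\xi$. This is the component of $\xi\wedge i_Yi_X\omega$ of degree $\deg\tau^j-2$ along $D$, so \eqref{eq:key} forces $\deg\tau^j=2$. Thus $\omega=\tau\wedge\zeta$, and \eqref{eq:key} says that $W^*\wedge\zeta\subseteq A_L$. Applying \eqref{eq:ann} to $W$, we get $E\subseteq A_L^\circ=D$.

Suppose that $\deg\zeta=m$. The forms $\zeta_i$ with $i<j$ have degree greater than $m$, so they vanish. Also $k>m$, so $\wedge^kW^*=\{0\}$. If $Y+\beta\in L$, isotropy gives $i_X\beta=-i_Yi_X\omega=i_Xi_Y\omega$ for all $X\in D$. Hence $\beta-i_Y\omega\in\wedge^kW^*=\{0\}$.
\end{proof}

\subsection{Pencils}

The next lemma is needed only in Section~\ref{sec:fixed}. Its proof uses the minimal bases of Kronecker's theory of pencils, see \cite{Fo}.

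\begin{lemma}\label{lem:pencil}
Let $T_0,T_1$ be endomorphisms of a finite-dimensional vector space $U$, and let $U_0=\ker T_0\cap\ker T_1$. Suppose that $\alpha_0,\alpha_1\in\wedge^kU$ satisfy
\[
\alpha_0+t\alpha_1\in\wedge^k\ker(T_0+tT_1)\qquad\text{for all }t\in\RR .
\]
Then $\alpha_0$ and $\alpha_1$ belong to $U\wedge(\wedge^{k-1}U_0)$.
\end{lemma}

\begin{proof}
The kernel of $T_0+tT_1$ on the $\RR[t]$-module $U[t]$ is a free direct summand. Choose a basis $u_1(t),\dots,u_s(t)$ of it for which the sum of the degrees is minimal. The leading coefficients of the $u_i$ are linearly independent, since a relation among them could be used to lower the largest degree involved. For all but finitely many real $t$, the vectors $u_i(t)$ span $\ker(T_0+tT_1)$. Completing the $u_i$ to a basis of $U[t]$, we deduce that
\[
\alpha_0+t\alpha_1=\sum_Ic_I(t)\,u_I(t),\qquad u_I=u_{i_1}\wedge\dots\wedge u_{i_k},
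\]
with polynomials $c_I$. The leading coefficients of the $u_I$ are again independent, so there is no cancellation in top degree. Therefore $\deg u_{i_1}+\dots+\deg u_{i_k}\leq1$ whenever $c_I\neq0$. In each such $u_I$ at least $k-1$ factors are constant, and a constant element of the kernel lies in $U_0$.
\end{proof}

\section{Normal forms}\label{sec:normal}

\subsection{Primitive Lie algebras}

Let $\fl$ be a Lie algebra of formal vector fields at $0\in\RR^r$, closed in the formal topology, and let $\fl_0$ consist of its elements that vanish at $0$. One calls $\fl$ \emph{transitive} if $\fl/\fl_0=\RR^r$, and \emph{primitive} if, in addition, $\fl_0$ is a maximal subalgebra. The following classification goes back to Cartan \cite{Ca}. Proofs over $\RR$ are given in \cite{MT,Sh}, and the formulation in coordinates uses the realization theorem of \cite{GS}.

\begin{theorem}[Cartan]\label{thm:cartan}
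Let $\fl$ be primitive and infinite-dimensional. After a formal change of coordinates, $\RR^r=\KK^\ell$ with $\KK=\RR$ or $\CC$, and $\fl$ is one of the following algebras of formal vector fields over $\KK$:
\begin{itemize}
\item[(a)] all vector fields, or all contact vector fields;
\item[(b)] the vector fields $X$ with $\Lie_X\tau\in\fz\tau$, where $\tau$ is the standard symplectic or volume form on $\KK^\ell$, $\ell\geq2$, and $\fz$ is a real subspace of $\KK$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:euler}
Unless $\fl$ is of type (b) with $\fz\subseteq\KK\cap i\RR$, it contains a linear vector field whose eigenvalues have positive real part, and are real if $\KK=\RR$. One can take a multiple of the Euler field or, in the contact case, the weighted Euler field.
\end{remark}

We pass from intermediate subalgebras to foliations by means of the next lemma.

\begin{lemma}\label{lem:frob}
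Let $\cW$ be a regular distribution near $0\in\RR^r$, and let $\fm$ be a Lie algebra of formal vector fields whose values at $0$ form $\cW_0$. Suppose that $[X,Y](0)\in\cW_0$ for all $X\in\fm$ and $Y\in\Gamma(\cW)$. Then $[Y,Y'](0)\in\cW_0$ for all $Y,Y'\in\Gamma(\cW)$.
\end{lemma}

\begin{proof}
Choose $X,X'\in\fm$ with the same values at $0$ as $Y,Y'$, and expand the identity $[X-Y,X'-Y'](0)=0$.
\end{proof}

\subsection{Vector fields with small support}

We call a Lie algebra of complete vector fields \emph{stable} if it is preserved by the flows of its elements.

\begin{lemma}\label{lem:leaf}
Let $\fh$ be a stable Lie algebra of complete vector fields that spans the tangent bundle of a connected manifold $\leaf$ of positive dimension, and let $x\in\leaf$. Suppose that, for every sufficiently small open neighbourhood $\leaf'$ of $x$, the space $T_x\leaf$ is spanned by the $X\in\fh$ for which $X|_{\leaf'}$ has compact support. Then the closure $\fl$ of the algebra of Taylor series of $\fh$ at $x$ is one of the algebras of Theorem~\ref{thm:cartan}, with $\KK=\RR$.
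\end{lemma}

\begin{proof}
Let $\fh_x\subseteq\mathfrak{gl}(T_x\leaf)$ consist of the linearizations of the elements of $\fh$ that vanish at $x$. We first note that an $\fh_x$-invariant subspace or tensor at $x$ extends to an $\fh$-invariant distribution or tensor field near $x$. Choose $X_1,\dots,X_r\in\fh$ forming a basis at $x$, let $\phi_t=\phi^{X_1}_{t_1}\circ\dots\circ\phi^{X_r}_{t_r}$ be the composite of their flows, and transport the given object to $\phi_t(x)$ by $\phi_t$, for small $t\in\RR^r$. Given $X\in\fh$, write $\phi^X_s(\phi_t(x))=\phi_{t(s)}(x)$ for small $s$. The isotopy $\phi_{t(s)}^{-1}\circ\phi^X_s\circ\phi_t$ starts at the identity and fixes $x$, and by stability it is generated by a time-dependent element of $\fh$. Its differential at $x$ therefore preserves the given object, which proves that the extension is invariant under $X$.

\smallskip
\emph{The algebra $\fl$ is primitive.} Suppose that $\fl_0\subsetneq\fm\subsetneq\fl$ is a subalgebra. The values of $\fm$ form a proper, nonzero, $\fh_x$-invariant subspace of $T_x\leaf$. Let $\cW$ be its invariant extension. Every element of $\fl$ has the $1$-jet of an element of $\fh$, so Lemma~\ref{lem:frob} shows that the Frobenius tensor of $\cW$ vanishes at $x$. By invariance it vanishes near $x$. Let $\leaf'$ be a small foliated cube around $x$. The transverse components of any $X\in\fh$ are constant along the plaques, so they vanish if $X|_{\leaf'}$ has compact support. Such vector fields cannot span $T_x\leaf$, a contradiction.

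\smallskip
\emph{The algebra $\fl$ is infinite-dimensional.} Otherwise the projection $j_x^{s+1}\fh\to j_x^s\fh$ between spaces of jets is bijective for some $s$. The flows of $\fh$ act transitively and preserve $\fh$. Hence $j^s\fh$ and $j^{s+1}\fh$ are vector bundles over $\leaf$, and the projection is an isomorphism between them. For $X\in\fh$, the jet $j^sX$ then satisfies a homogeneous linear differential equation along every curve. So $X$ vanishes identically if it vanishes on a nonempty open set, and this contradicts the hypothesis.

\smallskip
\emph{The field $\KK$ is $\RR$.} Otherwise $\fl$ preserves an integrable formal complex structure. Its value at $x$ extends to an $\fh$-invariant almost complex structure $J$ near $x$. A formal tensor invariant under a transitive algebra is determined by its value at the origin, so the Taylor series of $J$ is the given formal structure. The Nijenhuis tensor of $J$ thus vanishes at $x$, and hence near $x$. By the Newlander--Nirenberg theorem, the elements of $\fh$ are holomorphic in a fixed neighbourhood of $x$, which again contradicts the hypothesis.
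\end{proof}

By a \emph{box} we mean a chart $U=N\times Z$, with $N\subseteq\RR^r$ and $Z\subseteq\RR^m$ open cubes and $r\geq2$, together with a constant symplectic or volume form $\tau$ on $N$. We write $D=TN$, and we let $\fX_\tau$ be the Lie algebra of vector fields on $U$ that are tangent to the slices $N\times\{z\}$ and preserve $\tau$ on each of them. At every point, the $1$-jets of $\fX_\tau$ form the space $D+\fr_\tau$.

\begin{proposition}\label{prop:small}
Let $\fg$ be a stable Lie algebra of compactly supported vector fields on a nonempty manifold $M$, and let $\fg(U)$ consist of its elements with support in $U$. Suppose that
\begin{itemize}
\item[(1)] $\fg(U)\neq\{0\}$ for every nonempty open set $U$;
\item[(2)] no element of $\fg$ has a zero at which the eigenvalues of its linearization are real, nonnegative and not all zero.
\end{itemize}
Then there are an open set $U_0$ and a box $U\subseteq U_0$ such that $\fg(U_0)$ and $\fX_\tau$ have the same $1$-jets at every point of $U$. In particular, $\fg(U_0)|_U\subseteq\fX_\tau$.
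\end{proposition}

\begin{proof}
\emph{Step 1: the foliation.} Choose a nonempty open set $U_0$ for which the number
\[
r=\max_x\ \dim\{X(x)\st X\in\fg(U_0)\}
\]
is as small as possible. By (1), $r\geq1$. The algebra $\fh=\fg(U_0)$ is stable. The set $U_1$ where the maximum is attained is open and invariant under the flows of $\fh$. On $U_1$, the algebra $\fh$ spans a regular involutive distribution $D$, whose leaves are the orbits of these flows.

Let $O\subseteq U_1$ be open. The points of $O$ at which $\fg(O)$ spans $D$ form an open set. This set is dense in $O$, by the minimality of $r$ applied to the open subsets of $O$. Letting $O$ run over a countable basis and using Baire's theorem, we obtain a dense set $\Sigma\subseteq U_1$ such that, for $x\in\Sigma$, the space $D_x$ is spanned by elements of $\fh$ supported in any given neighbourhood of $x$.

\smallskip
\emph{Step 2: the form $\tau$.} For $y\in U_1$, let $\fr_y\subseteq\mathrm{Hom}(T_yM,D_y)$ be the Lie algebra of linearizations of the elements of $\fh$ that vanish at $y$, and let $\fh_y$ be its restriction to $D_y$. Let $K_y\subseteq T_yM$ be the space of vectors annihilated by $\fr_y$, and let $I^a_y\subseteq\wedge^aD^*_y$ be the space of $\fh_y$-invariants. The family $j^1\fh$ is spanned by smooth sections, and the others are obtained from it by taking kernels and images. So all of them are smooth vector bundles on some nonempty open subset of $U_1$. They are also invariant under $\fh$. Fix a point $x\in\Sigma$ in this subset.

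Lemma~\ref{lem:leaf} applies to the restriction of $\fh$ to the leaf through $x$: if $\leaf'$ is a neighbourhood of $x$ in a plaque, every vector field supported close enough to $x$ restricts to $\leaf'$ with compact support. An element of $\fr_x$ has the same nonzero eigenvalues as its restriction to $D_x$. By (2) and Remark~\ref{rem:euler}, it follows that $r\geq2$ and that $\fh_x$ is the stabilizer of a symplectic or volume form on $D_x$. Let $a$ be the degree of this form.

Near $x$, the bundle $I^a$ has rank one and is spanned by a nondegenerate form $\tau'$. By dimension, $\fh_y$ is the full stabilizer of $\tau'_y$. For $X\in\fh$ we have $\Lie_X\tau'=\lambda_X\tau'$ along the leaves, and $\lambda_X(y)=0$ whenever $X(y)=0$. Hence $\lambda_X=\theta(X)$ for some $\theta\in\Gamma(D^*)$. The identity $\lambda_{[X,Y]}=X(\lambda_Y)-Y(\lambda_X)$ says that $d_D\theta=0$. Writing $\theta=d_Dh$ near $x$, we obtain an $\fh$-invariant form $\tau=e^{-h}\tau'$. In the symplectic case, $d_D\tau$ is a $3$-form invariant under $\mathfrak{sp}(D)$, so it vanishes. The Darboux theorem with parameters, for symplectic or volume forms, now provides a box $U=N\times Z$ around $x$ with $\fh|_U\subseteq\fX_\tau$.

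\smallskip
\emph{Step 3: the transverse directions.} By Lemma~\ref{lem:full}, it remains to show that $K=\{0\}$ on $U$. We have $K\cap D=\{0\}$. The local flows of $\fh$ preserve $K$ and the projection to $Z$, and they are transitive on each slice. So $K$ projects isomorphically onto a distribution on $Z$. If $K\neq\{0\}$, lift a nowhere vanishing local section of this distribution to a section $Y$ of $K$. For $X\in\fh$, the bracket $[X,Y]$ lies both in $K$ and in $D$, so it is zero. But a vector field that commutes with $Y$ and has compact support in a flow box of $Y$ vanishes. This contradicts (1).
\end{proof}

\subsection{Higher Dirac structures}

We first describe the Hamiltonian vector fields. No isotropy is needed for this, so the result also covers the graphs of Nambu tensors, which are involutive \cite{Hag,BS} but in general not isotropic.

\begin{theorem}\label{thm:dynamics}
Let $L\subset TM+\wedge^kT^*M$ be an involutive subbundle with local observables and $L\cap TM=\{0\}$. Then every nonempty open set contains a box $U$ such that
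\begin{itemize}
\item[(a)] every element of $\fX_\tau$ is a symmetry of $L|_U$;
\item[(b)] at each point of $U$, the germs of Hamiltonian vector fields of observables with compact support in $U$ are exactly the germs of elements of $\fX_\tau$.
\end{itemize}
\end{theorem}

The vector fields in (b) are the Hamiltonian vector fields of the constant Poisson or Nambu tensor dual to $\tau$.

\begin{proof}
Replace $M$ by a nonempty open subset of the given set on which $E$ has constant rank. Let $\fg$ consist of the Hamiltonian vector fields of compactly supported observables. By Lemma~\ref{lem:basic}, this is a stable Lie algebra, and it satisfies condition (1) of Proposition~\ref{prop:small}.

To check (2), let $X\in\fg$ vanish at $x$, and suppose that its linearization $T$ has real nonnegative eigenvalues. The flow of $X$ preserves $L$, so $L_x$ is invariant under the natural action of $T$. The eigenvalues of this action on $\wedge^kT_x^*M$ are nonpositive. Since $\pr_2$ is injective on $L_x$, the same is true on $L_x$, and hence on its quotient $E_x$. On the other hand, $X$ is a section of $E$, so the image of $T$ lies in $E_x$. Therefore $T$ has no positive eigenvalue.

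Let $U_0$ and $U$ be given by Proposition~\ref{prop:small}. For a vector field $Y$ and $u\in\Gamma(L)$, the value $(\Lie_Yu)(x)$ depends on $Y$ only through its $1$-jet at $x$. As the elements of $\fg(U_0)$ are symmetries, (a) follows.

One inclusion in (b) holds because $\fg(U)\subseteq\fg(U_0)$. For the other, let $X'\in\fX_\tau$ and $x\in U$. Choose an observable $H$ whose Hamiltonian vector field $X$ lies in $\fg(U_0)$ and does not vanish at $x$. Write $i_{X'}\tau=d_D\beta'$, and solve the equation $\Lie_X\beta=-\beta'$ near $x$ for a form $\beta$ along $D$. After a cut-off, we may assume that $\beta$ has compact support in $U$. Define $Y\in\fX_\tau$ by $i_Y\tau=d_D\beta$. Near $x$ we have
\[
i_{[Y,X]}\tau=-\Lie_Xi_Y\tau=d_D\beta'=i_{X'}\tau .
\]
By (a) and Lemma~\ref{lem:basic}(b), $\Lie_YH$ is an observable with compact support in $U$, and its Hamiltonian vector field $[Y,X]$ agrees with $X'$ near $x$.
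\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $L\subset TM+\wedge^kT^*M$ be an involutive isotropic subbundle. Every point of a dense open subset of $M$ has a neighbourhood $U$ for which exactly one of the following holds:
\begin{itemize}
\item[(0)] every observable with compact support in $U$ is a Casimir;
\item[(I)] in suitable coordinates, $L|_U$ is a model of type I;
\item[(II)] in suitable coordinates, $L|_U$ is a model of type II.
\end{itemize}
In particular, $L$ has local observables if and only if it is a model near each point of a dense open set.
\end{theorem}

\begin{proof}
The cases exclude each other, by Proposition~\ref{prop:models} and because $A_L$ vanishes in type II but not in type I. It suffices to find a set $U$ of one of the three kinds inside a given nonempty open set. If there is none of kind (0), then $L$ has local observables on the given set. By Lemma~\ref{lem:basic}(c) we may shrink it so that $L\cap TM=\{0\}$, and we take a box $U=N\times Z$ as in Theorem~\ref{thm:dynamics}. Part (b) of that theorem gives $D\subseteq E$.

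The algebra $\fX_\tau$ contains the translations along $N$, so the fibre of $L$ at a point depends only on its coordinate $z$. It also contains the affine vector fields that vanish at a given point and have linear part in $\fr_\tau$. So Proposition~\ref{prop:linear} applies to each fibre. The spaces $\fg_\tau\cdot L$ have constant dimension and form a smooth subbundle, so the resulting form $\omega$ is smooth. At each point exactly one of its components $\tau^j\wedge\zeta_j$ is nonzero. Hence $j$ is constant, and $\omega=\tau^j\wedge\zeta$ for a nowhere vanishing form $\zeta$ on $Z$.

In case (I) of Proposition~\ref{prop:linear}, $\tau$ is a nondegenerate $2$-form, which we may take to be $\sigma$, and $k-1=\deg\zeta<m$. Since $E=D$, the family $A_L$ is a subbundle of $\wedge^kT^*Z$. It contains $T^*Z\wedge\zeta$, and it contains $d\zeta$ by \eqref{eq:deta} and the involutivity of $L$. So $L|_U$ is of type I, with $\eta=\zeta$.

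In case (II), we have $E=D+E'$ for a regular involutive distribution $E'$ on $Z$. After shrinking $Z$, choose coordinates in which $E'$ is spanned by $\partial/\partial z_1,\dots,\partial/\partial z_e$, and write $\zeta=h\,dz_1\wedge\dots\wedge dz_m$. If $m\geq1$, replacing $z_1$ by $\int h\,dz_1$ makes $h=1$ and does not affect the description of $E'$. If $m=0$, then $h$ is a constant, and a dilation of $N$ makes $h=\pm1$. If $\tau$ is symplectic, this is a model of type II. If $\tau$ is a volume form, we obtain one with $j=\ell=1$ by calling two of the coordinates of $N$ by the names $q_1,p_1$, and placing the others first among the $z_i$.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $\omega$ be a multisymplectic form on $M$, of degree at least two. The following are equivalent:
\begin{itemize}
\item[(a)] every nonempty open set contains the compact support of a nonzero vector field preserving $\omega$;
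\item[(b)] near each point of a dense open set, $\omega=\pm\sigma^j\wedge dz_1\wedge\dots\wedge dz_m$ in suitable coordinates.
\end{itemize}
A nondegenerate constant form of degree at least two on $\RR^n$ is preserved by a nonzero compactly supported vector field if and only if it is linearly equivalent to one of these forms.
\end{corollary}

\begin{proof}
If $X$ preserves $\omega$ and has compact support in a ball, then $i_X\omega$ is closed and of degree less than $\dim M$. So it has a primitive with compact support in that ball. Thus (a) says that the graph of $\omega$ has local observables. The only models with $E=TM$ are those of type II with $e=m$. For the last assertion, translations and dilations carry one compactly supported symmetry of a constant form into any open set.
\end{proof}

For instance, (a) never holds when $\dim M-\deg\omega$ is odd. In degree three the only model is $\sigma\wedge dz$. In degree four the models are $\pm\sigma^2$ and $\sigma\wedge dz_1\wedge dz_2$. The corollary also delimits the forms for which Hamiltonian vector fields can be cut off, a technique used in \cite{EIMR}.

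\section{Two-point homogeneous structures}\label{sec:two}

A group action is \emph{$s$-transitive} if it is transitive on ordered $s$-tuples of distinct points. In this section we make no assumption on supports, and we do not assume that any nonzero vector field preserves the structure.

\begin{theorem}\label{thm:two}
Let $\omega$ be a nonzero differential form of positive degree on a connected manifold $M$. Suppose that the group $G$ of diffeomorphisms preserving $\omega$ is $2$-transitive. Then $\omega$ is multisymplectic, and one of the following holds:
\begin{itemize}
\item[(a)] $\omega$ is a volume form and $\dim M\geq2$, or $\omega$ is locally isomorphic to $\pm\sigma^j$, with $\sigma$ symplectic;
\item[(b)] $\omega$ is locally isomorphic to $\mathrm{Re}(dw_1\wedge\dots\wedge dw_\ell)$ on $\CC^\ell$, $\ell\geq2$, or to a homogeneous polynomial in the real and imaginary parts of the standard complex symplectic form on $\CC^{2\ell}$;
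\item[(c)] $(M,\omega)$ is globally isomorphic to $\HH^\ell$, $\ell\geq2$, with a constant $\mathrm{SL}_\ell(\HH)$-invariant form of degree $2\ell$.
\end{itemize}
If $G$ is $3$-transitive, then (a) or (b) holds. If $M$ is compact, then (a) holds.
\end{theorem}

Conversely, in case (a) the compactly supported symmetries in charts make $G$ $s$-transitive for all $s$, on any connected $M$ \cite{Bo}. The constant forms in (b) and (c) are preserved by $2$-transitive groups of affine maps. So all the forms in the list occur.

To prove the theorem, fix a chart centred at a point $x_0\in M$, and let $n=\dim M$. Let $\widehat\omega$ be the Taylor series of $\omega$ in this chart, and let $\fl$ be the Lie algebra of formal vector fields preserving $\widehat\omega$. A local diffeomorphism $\phi\colon(\RR^n,0)\to M$ is an \emph{adapted chart} if $\phi^*\omega$ has Taylor series $\widehat\omega$. We write $F^s\to M$ for the bundle of $s$-jets at $0$ of all local diffeomorphisms, and $\mathrm{GL}^s_n$ for its structure group. A chart $\phi$ identifies the tangent space of $F^s$ at $j^s\phi$ with the $s$-jets at $0$ of vector fields on $\RR^n$, in a way that depends only on $j^{s+1}\phi$.

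\begin{lemma}\label{lem:tower}
The $s$-jets of adapted charts form a $G$-invariant principal subbundle $P^s\subseteq F^s$, whose structure group $H^s$ is closed and semialgebraic. Every adapted chart $\phi$ identifies the tangent space of $P^s$ at $j^s\phi$ with $j^s\fl$. In particular, $\fl$ is transitive.
\end{lemma}

\begin{proof}
The map $j^t\phi\mapsto j_0^{t-1}(\phi^*\omega)$ on $F^t$ is $G$-invariant, and equivariant for the real algebraic group $\mathrm{GL}^t_n$. As $G$ is transitive, it is a submersion onto a single orbit. So the preimage $Q^t$ of $j^{t-1}\widehat\omega$ is a principal subbundle with algebraic structure group. For fixed $s$ and $t\geq s$, the images of these groups in $\mathrm{GL}^s_n$ form a decreasing sequence of closed semialgebraic subgroups. They have finitely many components, so the sequence stabilizes. Hence the images of the $Q^t$ in $F^s$ stabilize to a principal subbundle $P^s$, and the maps $P^{s+1}\to P^s$ are surjective submersions.

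Every point of $P^s$ lifts to an infinite jet, which is the jet of an adapted chart by Borel's lemma. In an adapted chart, the tangent space of $Q^t$ consists of the jets $j^tX$ with $j^{t-1}(\Lie_X\widehat\omega)=0$. So the elements of $\fl$ are tangent to every $Q^t$, and hence to $P^s$. Conversely, a tangent vector to $P^s$ lifts successively to all $P^t\subseteq Q^t$, and thus to an element of $\fl$.
\end{proof}

Let $H^1_0$ be the identity component of $H^1$. Then $\widetilde M=P^1/H^1_0$ is a finite covering of $M$, on which $G$ acts.

\begin{lemma}\label{lem:prim}
The algebra $\fl$ is primitive.
\end{lemma}

\begin{proof}
Suppose that $\fl_0\subsetneq\fm\subsetneq\fl$ is a subalgebra. Its values form a proper nonzero subspace $W\subset\RR^n$ that is invariant under $H^1_0$. This subspace defines a $G$-invariant distribution $\cW$ on $\widetilde M$. Locally, a section $Y$ of $\cW$ gives a function $u\mapsto u^{-1}Y$ on $F^1$, with values in $W$ along $P^1$. Its derivative along the lift of a vector field $X$ is $u^{-1}[X,Y]$. By Lemma~\ref{lem:tower}, we get $[X,Y](0)\in W$ for all $X\in\fl$, in every adapted chart. So $\cW$ is involutive, by Lemma~\ref{lem:frob}.

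The leaves of $\cW$ through the finitely many points over $x_0$ project to a subset of $M$ of measure zero. This subset contains points other than $x_0$, and it is invariant under the stabilizer of $x_0$ in $G$. This contradicts $2$-transitivity.
\end{proof}

For a complex symplectic or volume form $\tau$, we again write $\fg_\tau$ for its stabilizer, regarded as a real Lie algebra. Its complexification consists of two copies of $\fg_\tau$, which act separately on the forms of type $(1,0)$ and $(0,1)$. By Section~\ref{sec:inv}, the invariant forms are the polynomials in $\tau$ and $\bar\tau$. Hence, over either field, every nonzero constant real form of positive degree invariant under $\fg_\tau$ is of type (a) or (b).

\begin{lemma}\label{lem:infinite}
If $\fl$ is infinite-dimensional, then (a) or (b) holds. If (a) fails, then $\widetilde M$ carries a $G$-invariant complex structure.
\end{lemma}

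\begin{proof}
Choose the chart at $x_0$ so that $\fl$ is as in Theorem~\ref{thm:cartan}. A linear vector field whose eigenvalues have positive real part cannot preserve $\widehat\omega$. By Remark~\ref{rem:euler}, $\fl$ is of type (b) in that theorem, with $\fz=\{0\}$ or $\fz=i\RR$. It contains the translations, so $\widehat\omega$ is a constant form $\omega_0$. The stabilizer of $\omega_0$ in $\mathfrak{gl}_n(\RR)$ consists of the linear elements of $\fl$, so it is $\fg_\tau+\fz\cdot\mathrm{Id}$. In particular, $\omega_0$ is a polynomial in $\tau$ and $\bar\tau$. Also, $P^1$ consists of all frames in which $\omega$ equals $\omega_0$.

Take a local section of $P^1$, and let $\tau'$ be the $\KK$-valued form that equals $\tau$ in these frames. Then $\omega$ is the same polynomial in $\tau'$ and $\bar\tau'$. At a given point, choose an adapted chart whose $1$-jet is the value of the section. In this chart $\omega=\omega_0$ to first order. So the section is a matrix-valued function that equals the identity at $0$, and whose first derivatives at $0$ lie in $\fg_\tau+\fz\cdot\mathrm{Id}$. It follows that, at each point,
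\[
d\tau'=\theta\wedge\tau'\qquad\text{for some }\theta\in T^*M\otimes\fz .
\]
If $\fz=\{0\}$, then $\tau'$ is closed.

Suppose that $\fz=i\RR$. Then $\omega_0$ is a multiple of a power of $\tau\wedge\bar\tau$. It is not a real volume form, since its stabilizer is complex linear. So $\tau$ is symplectic, in complex dimension at least four. For the almost complex structure defined by the frames, $\tau'$ has type $(2,0)$, and multiplication by $\tau'$ is injective on $1$-forms and on forms of types $(1,1)$ and $(0,2)$. Hence $\theta$ is unique and smooth, and the equation $d\theta\wedge\tau'=0$ shows that $d\theta$ has type $(2,0)$. As $d\theta$ is imaginary, it vanishes. Writing $\theta=i\,dh$ locally and replacing $\tau'$ by $e^{-ih}\tau'$, we make $\tau'$ closed without changing the expression of $\omega$.

If $\KK=\RR$, the Darboux theorem for $\tau'$ gives (a). If $\KK=\CC$, the group $H^1_0$ is complex linear, so $\widetilde M$ has a $G$-invariant almost complex structure. Locally, its bundle $T^{0,1}$ is the kernel of the closed form $\tau'$. So the structure is integrable, $\tau'$ is holomorphic, and the holomorphic Darboux theorem gives (b).
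\end{proof}

For the remaining case we use the classification of Tits \cite{Ti}, in the form proved by Kramer; see Theorems A--C of \cite{Kr} and the list of transitive linear groups given there.

\begin{theorem}[Tits]\label{thm:tits}
Let a second countable Lie group $G$ act effectively and $2$-transitively on a connected manifold $M$ of dimension $n\geq1$.
\begin{itemize}
\item[(a)] If $M$ is compact, the identity component of $G$ is simple and acts transitively, with parabolic stabilizers.
\item[(b)] If $M$ is not compact, then $M=\RR^n$ and $G=G_0\ltimes\RR^n$, where $G_0\subseteq\mathrm{GL}_n(\RR)$ is transitive on nonzero vectors. For $n\geq2$, the identity component of $G_0$ is also transitive on them. It either preserves an inner product up to scale, or contains one of
\[
\mathrm{SL}_\ell(\RR),\ \mathrm{SL}_\ell(\CC),\ \mathrm{SL}_\ell(\HH),\ \mathrm{Sp}_{2\ell}(\RR),\ \mathrm{Sp}_{2\ell}(\CC)\qquad(\ell\geq2)
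\]
in its standard representation, or contains $\mathrm{Spin}(9,1)$ in a half-spin representation on $\RR^{16}$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:lie}
Suppose that $G$ is a second countable Lie group acting smoothly on $M$. Then $M=\RR^n$ with $n\geq2$, the group $G$ acts by affine maps, and $\omega$ is a constant form of type (a), (b) or (c).
\end{lemma}

\begin{proof}
A parabolic subalgebra $\mathfrak p$ of a simple Lie algebra $\fs$ contains an element with positive eigenvalues on $\fs/\mathfrak p$. Such an element preserves no nonzero form of positive degree. So $M$ is not compact, and we are in case (b) of Theorem~\ref{thm:tits}. The form $\omega$ is invariant under translations, so it is constant. A conformal linear map that preserves $\omega$ preserves its norm, and is therefore an isometry. This excludes $n=1$ and the conformal groups.

The real and complex special linear and symplectic groups give forms of type (a) or (b). After complexification, $\mathrm{SL}_\ell(\HH)$ becomes $\mathrm{SL}_{2\ell}(\CC)$ acting on two copies of $\CC^{2\ell}$. It has one invariant in $\wedge^a\CC^{2\ell}\otimes\wedge^b\CC^{2\ell}$ when $a+b\in\{0,2\ell,4\ell\}$, and none otherwise. So in this case $\omega$ is a volume form or is of type (c).

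It remains to consider $\mathrm{Spin}(9,1)$. The $\mathrm{Spin}(9)$-invariant forms on $\RR^{16}$ are the cohomology of the symmetric space $\OO P^2=F_4/\mathrm{Spin}(9)$. Apart from constants and volume forms, they are the multiples of one $8$-form. Write $\RR^{16}=\OO+\OO$ as the sum of the two half-spin modules of $\mathrm{Spin}(8)$. The first summand is tangent to a projective line, which generates $H_8(\OO P^2)$, so the $8$-form does not vanish on it. Hence the $8$-form is not preserved by the maps $(u,v)\mapsto(tu,t^{-1}v)$, $t>1$, which belong to $\mathrm{Spin}(9,1)$. So $\omega$ is a volume form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose first that $\fl$ is finite-dimensional. For large $s$, the kernel of $H^{s+1}\to H^s$ is a zero-dimensional semialgebraic subgroup of a vector group, so it is trivial. Thus $P^{s+1}\to P^s$ is a diffeomorphism, and Lemma~\ref{lem:tower} gives a $G$-invariant parallelism on $P^s$. As $P^s$ has finitely many components, the automorphisms of this parallelism form a second countable Lie group \cite[Ch.~I, Thm.~3.2]{Ko}. The group $G$ is a closed subgroup, since a $C^\infty$ limit of lifts of automorphisms of $\omega$ is again such a lift. So Lemma~\ref{lem:lie} applies. In this case $M$ is not compact, and $G$ is not $3$-transitive because it preserves collinearity.

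If $\fl$ is infinite-dimensional, then (a) or (b) holds by Lemma~\ref{lem:infinite}. Suppose that $M$ is compact and (a) fails. Then $G$ is, for the same reason as above, a closed subgroup of the automorphism group of the compact complex manifold $\widetilde M$. This is a second countable Lie group \cite{BM}, and Lemma~\ref{lem:lie} contradicts the compactness of $M$.

Finally, all the forms in the list are locally constant, hence closed. They are nondegenerate because their linear stabilizers act irreducibly.
\end{proof}

\begin{example}
Case (c) is not contained in the others. The invariant $2\ell$-forms on $\HH^\ell$ form a space of dimension $2\ell+1\geq5$. Suppose that $\fl$ is infinite-dimensional for one of them, as it is for every form of type (a) or (b). By the proof of Lemma~\ref{lem:infinite}, $\mathfrak{sl}_\ell(\HH)$ lies in some $\fg_\tau$. It preserves no $2$-form, so $\tau$ is a complex volume form for a complex structure commuting with $\mathrm{SL}_\ell(\HH)$. These structures form a $2$-sphere, so the forms $\mathrm{Re}(c\tau)$ fill a set of dimension at most four. For all other nonzero invariant $2\ell$-forms, $G$ is $2$-transitive but not $3$-transitive.
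\end{example}

\begin{corollary}
Let $L\subset TM+\wedge^kT^*M$ be an involutive isotropic subbundle over a connected manifold, preserved by a $2$-transitive group of diffeomorphisms. Then $L\subseteq\wedge^kT^*M$, or $L=TM$, or $L$ is the graph of one of the forms in Theorem~\ref{thm:two}.
\end{corollary}

\begin{proof}
The distribution $E$ is regular and involutive, and the group permutes its leaves. By $2$-transitivity, $E=\{0\}$ or $E=TM$. In the second case, isotropy makes $L$ the graph of a $(k+1)$-form.
\end{proof}

\section{Fixed points}\label{sec:fixed}

An involutive isotropic subbundle $L$ is a Lie algebroid. Fix $x\in M$, and let $\fg=A_L|_x$ be the isotropy Lie algebra and $V=T_xM/E_x$ the normal space to the leaf. By isotropy, $\fg\subseteq\wedge^kV^*$. If $L$ comes from a higher presymplectic groupoid \cite[Sec.~5]{BMR}, then $\fg$ is the Lie algebra of its isotropy group at $x$.

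We recall the normal representation. Extend $a\in\fg$ to a section $X+\alpha$ of $L$. Then $X(x)=0$, and the linearization of $X$ induces an endomorphism $T_a$ of $V$ that depends only on $a$. The formula $a\cdot\xi=\xi\circ T_a$ defines a representation of $\fg$ on $V^*$. Evaluating \eqref{eq:bracket} at $x$ gives $[a,b]=a\cdot b$, so the inclusion $\fg\subseteq\wedge^kV^*$ is equivariant. Differentiating the identity $i_X\alpha=0$ at $x$ gives $i_{T_av}a=0$ for all $v\in V$. In other words,
\begin{equation}\label{eq:self}
a\in\wedge^k\{\xi\in V^*\st a\cdot\xi=0\}\qquad\text{for all }a\in\fg .
\end{equation}

The hypothesis of the next theorem holds whenever $\fg$ is semisimple, and at every point when $L$ is the Lie algebroid of a proper groupoid.

\begin{theorem}\label{thm:isotropy}
Suppose that the $\fg$-module $V^*$ is completely reducible. Write $V^*=U_0+U_1$, where $U_0$ is the space of invariants and $U_1=\fg\cdot V^*$, and let $\{\eta_i\}$ be a basis of $\wedge^{k-1}U_0$.
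\begin{itemize}
\item[(a)] The algebra $\fg$ is the sum of its centre $\fz$ and a semisimple ideal $\fs$. We have $\fz\subseteq\wedge^kU_0$, and there are $\fg$-equivariant maps $\lambda_i\colon\fs\to U_1$ such that
\[
a=\sum_i\lambda_i(a)\wedge\eta_i\qquad\text{for all }a\in\fs .
\]
\item[(b)] If $L$ is a higher Dirac structure and $E_x=\{0\}$, then $T_xM$ is a direct sum of trivial representations and of coadjoint representations of simple ideals of $\fs$.
\end{itemize}
\end{theorem}

\begin{proof}
Tensor products of completely reducible modules are completely reducible. So the submodule $\fg$ of $\wedge^kV^*$ is completely reducible, that is, $\fg=\fz+\fs$ is reductive. The centre acts on $V^*$ by commuting semisimple endomorphisms. Hence, for $z$ in a dense subset of $\fz$, the kernel of $z$ on $V^*$ is the space of $\fz$-invariants. Fix such a $z$.

A real semisimple Lie algebra is generated by two elements \cite{Ku}; let $a,b$ generate $\fs$. The subalgebra generated by $a+z$ and $b$ has derived algebra $\fs$, so it equals $\fs+\RR z$. The common kernel of $a+z$ and $b$ on $V^*$ is therefore $U_0$. Applying \eqref{eq:self} to the elements $a+z+tb$, and then Lemma~\ref{lem:pencil}, we find that $a+z$ and $b$ belong to the submodule
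\[
V^*\wedge(\wedge^{k-1}U_0)=\wedge^kU_0+U_1\otimes\wedge^{k-1}U_0 .
\]
The intersection of this submodule with $\fg$ is an ideal. It contains $\fs$ and a dense set of elements of $\fz$, so it is all of $\fg$. The invariants $\fz$ lie in the first summand, and $\fs=\fg\cdot\fg$ lies in the second. This proves (a).

In (b) we have $L_x=\fg$, and $\fg^\circ=L_x\cap T_xM=\{0\}$. By (a), a vector annihilated by $U_0$ and by all the $\lambda_i(\fs)$ lies in $\fg^\circ$. So $U_1$ is the sum of the modules $\lambda_i(\fs)$, each of which is a quotient of $\fs$.
\end{proof}

\begin{example}
Conversely, let $\fg\subseteq\wedge^kV^*$ be as in (a), with $\fg^\circ=\{0\}$, and let $a_V$ be the linear vector field $v\mapsto T_av$. Then the sections $a_V+a$ span a higher Poisson structure on $V$. Involutivity is the equivariance of the inclusion, and isotropy follows from $a\cdot\lambda_i(a)=\lambda_i([a,a])=0$. For $V=\RR^k\times(\fs^*)^k$, in the notation of Example~\ref{ex:field}, one can take
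\[
\fz=\RR\nu,\qquad a=\sum_{i=1}^k d\langle p_i,a\rangle\wedge\nu_i\quad(a\in\fs).
\]
This gives the covariant Lie--Poisson bracket of \cite{CM} over the spacetime $\RR^k$; compare the poly-Poisson structure on $(\fs^*)^k$ in \cite{IMV}. On the other hand, by (b), no higher Dirac structure of any order has as its Lie algebroid the action algebroid of $\mathfrak{su}(2)$ on $\CC^2$, or that of $\mathfrak{su}(3)$ on $\wedge^2\mathfrak{su}(3)^*$.
\end{example}

Theorem~\ref{thm:isotropy} describes the linear part of $L$, and we do not claim that $L$ itself can be linearized. For compact isotropy, however, it determines the foliation in a neighbourhood of $x$.

\begin{corollary}
Let $L$ be a higher Dirac structure with $E_x=\{0\}$, and suppose that $\fg$ is compact and semisimple. Then a neighbourhood of $x$ is identified with a ball in a sum $V$ of coadjoint and trivial representations, on which $L$ is spanned by sections
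\[
a_V+dH_a+i_{a_V}B,\qquad a\in\fg .
\]
Here $B$ is a closed $(k+1)$-form, and $dH_a$ takes the value $\sum_i\lambda_i(a)\wedge\eta_i$ at the origin. In particular, the leaves near $x$ are the orbits of a diagonal coadjoint action.
\end{corollary}

\begin{proof}
Near a zero of the anchor with compact semisimple isotropy, a Lie algebroid is isomorphic to the action algebroid of its normal representation \cite{MZ}. So, on an invariant ball in $V$, the bundle $L$ is spanned by sections $a_V+\mu(a)$ with $\mu(a)|_0=a$ and
\[
\mu([a,b])=\Lie_{a_V}\mu(b)-i_{b_V}d\mu(a).
\]
Thus $a\mapsto d\mu(a)$ is a $1$-cocycle of $\fg$ with values in the closed $(k+1)$-forms on the ball. Integrating it to the compact simply connected group of $\fg$ and averaging, we obtain a closed form $B$ with $d\mu(a)=\Lie_{a_V}B$. Then $\mu(a)-i_{a_V}B$ is closed, hence exact. The remaining assertions follow from Theorem~\ref{thm:isotropy}.
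\end{proof}

\end{document}
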